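\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.45in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\NN}{\mathbb N}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of dyadic non-uniqueness]{A short proof of Leray--Hopf non-uniqueness for the Obukhov model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Palasek proved that Leray--Hopf solutions of the unforced Obukhov model, a dyadic model of the Navier--Stokes equations, can fail to be unique when the intermittency parameter $\alpha$ lies in $(2,4)$ and the shells are widely separated. We give a short proof of this theorem, valid for every $\alpha>2$. One solution is obtained by solving the system backward in time, and it is non-negative. The other is a limit of Galerkin approximations to the data of the first, and an induction from high to low frequencies shows that every third mode becomes negative. The argument needs no fixed point theorem. It rests on an integrating factor and the energy identity.
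\end{abstract}

\maketitle

\section{Introduction}

Leray \cite{leray} showed that the incompressible Navier--Stokes equations
\begin{equation}\label{nse}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \operatorname{div}u=0
\end{equation}
have a global weak solution obeying the energy inequality for every divergence-free datum of finite energy. Dyadic models, which keep one scalar unknown for each frequency shell, offer a setting in which to isolate the reasons why such a solution might not be unique.

This paper concerns the model of Obukhov \cite{obukhov},
\begin{equation}\label{system}
\partial_tu_k+N_k^2u_k=N_{k-1}^\alpha u_{k-1}u_k-N_k^\alpha u_{k+1}^2,\qquad u_k(0)=u_k^0,\qquad k\in\NN,
\end{equation}
where $\NN=\{0,1,2,\dots\}$, $u_{-1}=0$, and $N_k=\lambda^kN_0$ with $\lambda>1$ and $N_0>0$. A solution is a sequence of $C^1$ functions satisfying each equation. With the norms $\|u\|_{H^s}^2=\sum_k\lambda^{2sk}u_k^2$ and $L^2=H^0$, the critical Sobolev space is $H^{\alpha-2}$. The energy is therefore supercritical when $\alpha>2$.

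\begin{define}
A solution of \eqref{system} with $u^0\in L^2$ is called \emph{Leray--Hopf} if it lies in $L_t^\infty L^2\cap L_t^2H^1$ and satisfies, at every time $t\geq0$,
\begin{equation}\label{energyinequality}
\frac12\sum_ku_k^2(t)+\int_0^t\sum_kN_k^2u_k^2(s)\,ds\leq\frac12\sum_k(u_k^0)^2.
\end{equation}
\end{define}

Our aim is to give a simple proof of the following theorem. For $\alpha\in(2,4)$, the existence of two Leray--Hopf solutions from data of this regularity is the main result of Palasek \cite{palasek}.

\begin{thm}\label{main}
Let $\alpha>2$, and let $\lambda$ be sufficiently large depending on $\alpha$. Then \eqref{system} has two Leray--Hopf solutions $u,v$ on $[0,\infty)$ with the same initial data $u^0\in\bigcap_{s<\alpha-2}H^s$, such that $u(t)\neq v(t)$ for every $t>0$.
\end{thm}

\begin{remark}
The restriction $\alpha<4$ is described in \cite{palasek} as technical and removable. It does not arise in the present argument.
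\end{remark}

\begin{remark}\label{extras}
As in \cite{palasek}, the solutions are bounded in the critical norm and smooth for positive times:
\begin{equation}\label{smoothing}
|u_k(t)|+|v_k(t)|\lesssim_\lambda N_k^{2-\alpha}e^{-N_k^2t}.
\end{equation}
They also satisfy \eqref{energyinequality} with equality, and their common datum has a continuum of Leray--Hopf solutions. These additions are proved in Appendix~\ref{appendix}.
\end{remark}

\begin{remark}
Our example is different from the one in \cite{palasek}, where both solutions are non-negative and are approximately rescalings of each other. Here $u^0$ and $u$ are non-negative, while $v$ changes sign. The change of sign is how we tell the two solutions apart.
\end{remark}

\subsection{Earlier work on the Navier--Stokes equations}

Jia and \v Sver\'ak \cite{js} showed how non-uniqueness for \eqref{nse} would follow from the instability of a self-similar solution. Albritton, Bru\'e, and Colombo \cite{abc} realized this scenario with an external force, and Hou, Wang, and Yang \cite{hwy} have presented a computer-assisted proof without one. Coiculescu and Palasek \cite{cp} adapted the dyadic mechanism of \cite{palasek} to obtain non-uniqueness from critical data, outside the energy class.

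The closest work to ours in outline is the recent preprint of Hou, Qin, Song, and Zhang \cite{hqsz} on unforced Leray--Hopf solutions of \eqref{nse}. They perturb a multiscale reference solution at its finest scale. The discrepancy is then amplified and passed to successively larger scales by a quadratic interaction, so that it survives as the cutoff is removed. Related cascades for the two-dimensional Euler equations appear in \cite{coiculescu} and in the works cited in \cite{hqsz}. The proof below is a cascade of this general kind.

\subsection{Earlier work on dyadic models}

A survey of the subject can be found in \cite{survey}. For the Desnyansky--Novikov model, Filonov and Khodunov \cite{fk} proved non-uniqueness of Leray--Hopf solutions with a force. For the Obukhov model, Cheskidov, Dai, and Palasek \cite{cdp} constructed non-trivial solutions from zero data, which necessarily violate \eqref{energyinequality}.

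To our knowledge, \cite{palasek} contains the only previous proof of unforced Leray--Hopf non-uniqueness for \eqref{system}. There the modes are grouped into pairs that annihilate each other, and the two possible pairings give two families of solutions. Each family is built by a contraction argument near $t=\infty$ and continued to $t=0$ by a bootstrap in adapted coordinates. Schauder's theorem, together with stability estimates, then selects one member of each family with the same data. We avoid this matching problem by letting the first solution define the data. That solution stays in a perturbative regime, and the second requires only a few one-sided bounds on short time intervals.

Several ingredients are borrowed. The idea of tuning a mode so that its upper neighbor drains it exactly comes from \cite{palasek}, and a perturbative version of it drives \cite{cp}. The observation that a difference between Galerkin approximations has to travel downward in frequency is also made in \cite{palasek}. Solving truncated Obukhov systems backward in time under barriers is the method of \cite{blowup}. The persistence of negative signs and the identity for the tail energy go back to Kiselev and Zlato\v s \cite{kz}. All the facts we use are proved below.

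\subsection{Heuristics for a block of three modes}

We work with the unknowns
\begin{equation}\label{rescaling}
x_k=\lambda^{-2}N_k^{\alpha-2}u_k,
\end{equation}
in terms of which \eqref{system} reads
\begin{equation}\label{xsystem}
\dot x_k=N_k^2(x_{k-1}-1)x_k-\eps N_{k+1}^2x_{k+1}^2,\qquad \eps:=\lambda^{4-2\alpha}.
\end{equation}
Thus a mode amplifies its upper neighbor whenever it exceeds $1$. It also lowers its lower neighbor, by about $\eps$ times its own dissipation $N_k^2\int x_k^2\,dt$.

For $m\in3\NN$, call the modes $m$, $m+1$, $m+2$ the \emph{reservoir}, the \emph{trigger}, and the \emph{relay}. Their initial values will be roughly
\[
2,\qquad O(\eps^3\lambda^{-2}),\qquad 2\eps.
\]
In the first solution, each reservoir decays like $2e^{-N_m^2t}$ and has dissipation close to $2$. This is exactly enough to use up the relay below it, which in turn exactly uses up the trigger below it. The reservoirs are left with nothing to amplify.

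Now suppose that reservoir $m+3$ dissipates at most $7/4$. Part of relay $m+2$ then survives and pushes trigger $m+1$ below zero. A negative mode stays negative, so reservoir $m$ amplifies the trigger until a fixed share of the reservoir's energy has been dissipated in shell $m+1$. As a result, reservoir $m$ also dissipates at most $7/4$. The deficit therefore reproduces itself from block to block. To start it, we delete all modes from some distant reservoir onward.

\subsection{Notation}

The exponent $\alpha>2$ is fixed, so $\eps\to0$ as $\lambda\to\infty$. We always take $\lambda$ large enough that $\eps\leq1/9$. The symbol $o(1)$ denotes a quantity that tends to zero as $\lambda\to\infty$, uniformly in time and in all indices, including the level of truncation. Constants implicit in $\lesssim_\lambda$ may depend on $\alpha$ and $\lambda$. A solution of \eqref{xsystem} is called Leray--Hopf if the corresponding solution of \eqref{system} is.

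\subsection{Plan of the paper}

Section~\ref{truncation} records two identities and the usual compactness lemma. The data and the first solution are constructed in Section~\ref{first}. Section~\ref{second} contains the induction for the Galerkin approximations, and Section~\ref{conclusion} deduces Theorem~\ref{main}. Appendix~\ref{appendix} justifies Remark~\ref{extras} and is not needed for the theorem.

\section{Truncating the system}\label{truncation}

For a solution $x$ of \eqref{xsystem}, define
\[
P_k(t)=\exp\Big(N_k^2\int_0^t(1-x_{k-1})\,ds\Big),\qquad E_k(t)=\sum_{j\geq k}\eps^{j-k}x_j^2(t).
\]
The first of these is an integrating factor:
\begin{equation}\label{factor}
P_k(t)x_k(t)=x_k(0)-\eps N_{k+1}^2\int_0^tP_kx_{k+1}^2\,ds.
\end{equation}
In particular, \emph{$P_kx_k$ is non-increasing}.

We call a solution \emph{finite} if all but finitely many of its modes vanish identically. For a finite solution, multiplying the $j$th equation by $\eps^{j-k}x_j$ and summing over $j\geq k$ makes the cubic terms telescope, and we get
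\begin{equation}\label{energy}
\frac12\dot E_k+\sum_{j\geq k}\eps^{j-k}N_j^2x_j^2=N_k^2x_{k-1}x_k^2.
\end{equation}
Since $N_j\geq N_k$ in the sum, it follows that
\begin{equation}\label{gronwall}
\dot E_k\leq2N_k^2\big(\max(x_{k-1},0)-1\big)E_k.
\end{equation}

Finite solutions are the Galerkin approximations. Indeed, if we set $x_k\equiv0$ for $k>K$, then the equations with $k>K$ hold trivially, and the rest form an ODE in $\mathbb R^{K+1}$. By \eqref{energy} we have $|\dot E_0|\leq2N_K^2E_0$. Hence any finitely supported value, prescribed at any time, determines a finite solution for all $t\in\mathbb R$.

\begin{lem}\label{compactness}
Let $x^n$ be finite solutions with $|x_k^n(0)|\leq3$ for all $k$ and $n$. Along a subsequence, every mode converges locally uniformly on $[0,\infty)$, and the limit is a Leray--Hopf solution.
\end{lem}

\begin{proof}
Integrating \eqref{energy} with $k=0$ gives
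\[
\frac12\sum_j\eps^jx_j^n(t)^2+\int_0^t\sum_j\eps^jN_j^2(x_j^n)^2\,ds=\frac12\sum_j\eps^jx_j^n(0)^2\leq\frac9{2(1-\eps)}.
\]
So each mode is bounded uniformly in $n$ and $t\geq0$, and by \eqref{xsystem} so is its derivative. The Arzel\`a--Ascoli theorem and a diagonal argument give the subsequence. Each equation involves only three modes, so the limit is a solution. Now pass to the limit in the identity above, by Fatou's lemma on the left and dominated convergence on the right. Since $u_j^2=\lambda^4N_0^{4-2\alpha}\eps^jx_j^2$, the result is \eqref{energyinequality}, which also places $u$ in $L^\infty_tL^2\cap L^2_tH^1$.
\end{proof}

\section{Constructing the initial data}\label{first}

We prescribe the reservoirs at a late time, set the other modes to zero, and solve backward. This tunes the triggers and relays automatically.

\begin{prop}\label{firstprop}
There is a Leray--Hopf solution $x$ of \eqref{xsystem} on $[0,\infty)$ with $0\leq x_k(t)\leq3e^{-N_k^2t}$, whose initial values $a_k:=x_k(0)$ satisfy
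\begin{equation}\label{data}
|a_m-2|\leq9\eps,\qquad a_{m+1}\leq81\eps^3\lambda^{-2},\qquad 2\eps e^{-9\eps}\leq a_{m+2}\leq9\eps
\end{equation}
for every $m\in3\NN$.
\end{prop}

\begin{proof}
Fix $n\geq1$. Let $\gamma_k=2$ for $k\in\{0,3,\dots,3n\}$, and let $\gamma_k=0$ otherwise. Let $x^n$ be the finite solution with $x^n_k(n)=\gamma_ke^{-N_k^2n}$. We estimate it on $[0,n]$, omitting the superscript.

Since $P_kx_k$ is non-increasing and is non-negative at $t=n$, all modes are non-negative on $[0,n]$. Hence $\dot x_k\geq-N_k^2x_k-\eps N_{k+1}^2x_{k+1}^2$, which integrates to
\[
x_k(t)\leq\gamma_ke^{-N_k^2t}+\eps N_{k+1}^2\int_t^ne^{N_k^2(s-t)}x_{k+1}^2(s)\,ds.
\]
For $\mu\geq N_{k+1}^2$ we have $2\mu-N_k^2\geq\mu$, and therefore
\begin{equation}\label{step}
x_{k+1}\leq Ce^{-\mu t}\quad\Longrightarrow\quad x_k\leq\gamma_ke^{-N_k^2t}+\eps C^2\frac{N_{k+1}^2}{\mu}e^{-2\mu t}.
\end{equation}
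Take $C=3$ and $\mu=N_{k+1}^2$. Starting from $x_{3n+1}=0$, downward induction gives
\begin{equation}\label{upper}
x_k\leq(\gamma_k+9\eps)e^{-N_k^2t}\leq3e^{-N_k^2t}\qquad\text{for all }k.
\end{equation}
For $m\in3\NN$ we have $\gamma_{m+2}=\gamma_{m+1}=0$, so two more applications of \eqref{step} give
\begin{equation}\label{slaved}
x_{m+2}\leq9\eps e^{-2N_{m+3}^2t},\qquad x_{m+1}\leq81\eps^3\lambda^{-2}.
\end{equation}
The first of these shows that $N_m^2\int_0^nx_{m-1}\,ds\leq9\eps/2$, which is also true for $m=0$. Since $P_mx_m$ is non-increasing, we obtain for $m\in\{0,3,\dots,3n\}$
\begin{equation}\label{lower}
x_m(t)\geq\frac{P_m(n)}{P_m(t)}x_m(n)=2e^{-N_m^2t}\exp\Big(-N_m^2\int_t^nx_{m-1}\,ds\Big)\geq2e^{-9\eps/2}e^{-N_m^2t}.
\end{equation}

From now on let $x$ be a limit of the $x^n$ given by Lemma~\ref{compactness}. It is non-negative and obeys \eqref{upper}--\eqref{lower} on $[0,\infty)$, with $\gamma_m=2$ for all $m\in3\NN$. This gives all of \eqref{data} except the lower bound on $a_{m+2}$. For that, note that $x_{m+1}\leq1$ and $x_{m+2}\geq0$ imply $\dot x_{m+2}\leq-\eps N_{m+3}^2x_{m+3}^2$. Integrating and using \eqref{lower},
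\[
a_{m+2}\geq\eps N_{m+3}^2\int_0^\infty x_{m+3}^2\,ds\geq2\eps e^{-9\eps}.\qedhere
\]
\end{proof}

\section{Propagating a change of sign}\label{second}

Fix $n\geq1$, and let $y=y^n$ be the finite solution with
\[
y_k(0)=a_k\quad(k<3n),\qquad y_k(0)=0\quad(k\geq3n).
\]
In this section $P_k$ and $E_k$ refer to $y$. Since $0\leq a_k\leq3$, the bounds \eqref{data} give
\begin{equation}\label{initialenergy}
E_k(0)\leq a_k^2+\frac{9\eps}{1-\eps}\leq4+o(1).
\end{equation}
Define
\[
t_k=\lambda N_k^{-2},\qquad D_k=N_k^2\int_0^{t_k}y_k^2\,ds.
\]
The times $t_k$ decrease to zero. The interval $[0,t_{k+1}]$ is long for mode $k+1$ and short for mode $k$, in the sense that
\[
N_{k+1}^2t_{k+1}=\lambda,\qquad N_k^2t_{k+1}=\lambda^{-1}.
\]

\begin{lem}\label{shorttime}
If $\lambda$ is large, then for every $k\in\NN$ the following hold on $[0,t_{k+1}]$:
\begin{gather}
E_k\leq9,\qquad P_k=1+o(1),\label{frozen}\\
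y_k(0)-(1+o(1))\eps D_{k+1}\leq P_ky_k\leq a_k.\label{twosided}
\end{gather}
\end{lem}

\begin{proof}
We argue by induction on $k$. We may assume that $|y_{k-1}|\leq3$ on $[0,t_k]\supset[0,t_{k+1}]$: this is trivial for $k=0$, and otherwise follows from $E_{k-1}\leq9$. Then $|\log P_k|\leq4/\lambda$ on $[0,t_{k+1}]$. On the same interval, \eqref{gronwall} and \eqref{initialenergy} give $E_k\leq e^{4/\lambda}E_k(0)\leq9$. This proves \eqref{frozen}, and \eqref{twosided} then follows from \eqref{factor}.
\end{proof}

\begin{prop}\label{secondprop}
If $\lambda$ is large, independently of $n$, then for every $m\in3\NN$ with $m<3n$,
\begin{equation}\label{negative}
P_{m+1}(t)y_{m+1}(t)\leq-\frac{\eps^3}{30\lambda}\qquad\text{for all }t\geq t_{m+3}.
\end{equation}
\end{prop}

\begin{proof}
We show that $D_{m+3}\leq7/4$ implies both \eqref{negative} and $D_m\leq7/4$. Since $D_{3n}=0$, the proposition then follows by downward induction on $m$. So assume $D_{m+3}\leq7/4$.

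\smallskip
\emph{Step 1: the relay survives.} By \eqref{twosided} and \eqref{data}, on $[0,t_{m+3}]$ we have
\[
P_{m+2}\,y_{m+2}\geq\Big(2-\frac74-o(1)\Big)\eps.
\]
By \eqref{frozen}, it follows that $y_{m+2}\geq\eps/5$ on this interval.

\smallskip
\emph{Step 2: the trigger turns negative.} We have $P_{m+1}=1+o(1)$ on $[0,t_{m+3}]$, and $N_{m+2}^2t_{m+3}=\lambda^{-1}$. For $t\geq t_{m+3}$, we therefore obtain from \eqref{factor}, \eqref{data}, and Step 1 that
\[
P_{m+1}(t)y_{m+1}(t)\leq a_{m+1}-\eps N_{m+2}^2\int_0^{t_{m+3}}P_{m+1}y_{m+2}^2\,ds\leq\frac{81\eps^3}{\lambda^2}-(1-o(1))\frac{\eps^3}{25\lambda}.
\]
For large $\lambda$, this is \eqref{negative}.

\smallskip
\emph{Step 3: the trigger dissipates energy.} We claim that $\eps D_{m+1}>1/2$. If not, then \eqref{twosided} and \eqref{data} give $P_my_m\geq3/2-o(1)$ on $[0,t_{m+1}]$, so that $y_m\geq4/3$ there. By the definition of $P_{m+1}$, this forces $P_{m+1}(t_{m+1})\leq e^{-\lambda/3}$. Combining \eqref{frozen} with \eqref{negative}, we find
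\[
9\geq E_m(t_{m+1})\geq\eps\,y_{m+1}^2(t_{m+1})\geq\frac{\eps^7}{900\lambda^2}\,e^{2\lambda/3}.
\]
Since $\eps$ is a fixed power of $\lambda$, this is false for large $\lambda$.

\smallskip
\emph{Step 4: the reservoir dissipates less.} On $[0,t_m]$ we have $y_{m-1}\leq18\eps$. This is trivial for $m=0$, and otherwise follows from Lemma~\ref{shorttime} and $a_{m-1}\leq9\eps$. Integrate \eqref{energy} with $k=m$ over $[0,t_m]$, keeping only the terms $j=m$ and $j=m+1$ of the sum. Since $t_{m+1}\leq t_m$, this gives
\[
D_m+\eps D_{m+1}\leq\frac12E_m(0)+18\eps D_m.
\]
By \eqref{initialenergy} and Step 3, $(1-18\eps)D_m\leq3/2+o(1)$. Hence $D_m\leq7/4$ for large $\lambda$.
\end{proof}

\section{Failure of uniqueness}\label{conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $x$ be the solution from Proposition~\ref{firstprop}, and let $y$ now denote a limit of the $y^n$ given by Lemma~\ref{compactness}. Both are Leray--Hopf solutions with initial data $(a_k)_{k\in\NN}$. The inequality \eqref{negative} passes to the limit, so for every $m\in3\NN$,
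\[
y_{m+1}(t)<0\leq x_{m+1}(t)\qquad\text{for all }t\geq t_{m+3}.
\]
Since $t_{m+3}\to0$ as $m\to\infty$, we have $x(t)\neq y(t)$ for every $t>0$. Let $u$ and $v$ correspond to $x$ and $y$ under \eqref{rescaling}. Their common datum satisfies $0\leq u_k^0\leq3\lambda^2N_k^{2-\alpha}$, so it belongs to $H^s$ for every $s<\alpha-2$.
\end{proof}

\appendix

\section{Further properties of the solutions}\label{appendix}

\begin{prop}
The solutions $u$ and $v$ obey \eqref{smoothing} and satisfy \eqref{energyinequality} with equality. Moreover, for every $T>0$, the datum $u^0$ has a continuum of Leray--Hopf solutions that are pairwise distinct on $[0,T]$.
\end{prop}

\begin{proof}
For $u$, the bound \eqref{smoothing} is part of Proposition~\ref{firstprop}. For $v$, it suffices to estimate $y^n$ uniformly in $n$. We first claim that
\[
E_j(t)\lesssim_\lambda e^{-2N_j^2t}\qquad\text{for }j\in\{0\}\cup(3\NN+2).
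\]
This is trivial for $j\geq3n$, and for $j=0$ it follows from \eqref{gronwall}. In the remaining cases, $E_j\leq9$ on $[0,t_{j+1}]$. After that time $y^n_{j-1}<0$ by \eqref{negative}, so \eqref{gronwall} gives $\dot E_j\leq-2N_j^2E_j$. This proves the claim.

Every $k$ satisfies $j\leq k\leq j+2$ for one of these $j$, and then $(y_k^n)^2\leq\eps^{-2}E_j$. Hence $|y^n_k|\lesssim_\lambda\exp(-\lambda^{-4}N_k^2t)$, and so $N_k^2\int_0^\infty|y^n_{k-1}|\,dt\lesssim_\lambda1$ for all $k$. Inserting this in \eqref{gronwall} gives $E_k\lesssim_\lambda e^{-2N_k^2t}$ for all $k$, which yields \eqref{smoothing}.

The energy balance for the modes $0,\dots,K$ of \eqref{system} has the single flux term $N_K^\alpha u_Ku_{K+1}^2$. By \eqref{smoothing},
\[
\int_0^\infty N_K^\alpha|u_K|u_{K+1}^2\,dt\lesssim_\lambda N_K^{4-2\alpha}\to0\qquad\text{as }K\to\infty,
\]
and likewise for $v$. This gives equality in \eqref{energyinequality}.

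Finally, choose $m\in3\NN$ with $\tau:=t_{m+3}\leq T$, and let $r\in(y_{m+1}(\tau),0)$. We may choose the subsequences in Sections~\ref{first} and~\ref{conclusion} so that the second refines the first. Along the second, $y_{m+1}^n(\tau)<r<x_{m+1}^n(\tau)$ for large $n$. Consider the finite solutions with data $(1-\theta)x^n(0)+\theta y^n(0)$, where $\theta\in[0,1]$. They depend continuously on $\theta$, so one of them, say $z^n$, has $z^n_{m+1}(\tau)=r$. The values $z_k^n(0)$ lie in $[0,3]$ and converge to $a_k$. Lemma~\ref{compactness} therefore gives a Leray--Hopf solution $z$ with data $(a_k)_{k\in\NN}$ and $z_{m+1}(\tau)=r$. Different values of $r$ give different solutions.
\end{proof}

\end{document}
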